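\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\Q}{\mathbb Q}
\renewcommand{\P}{\mathbb P}
\newcommand{\E}{\mathbb E}
\newcommand{\cW}{\mathcal W}
\newcommand{\cF}{\mathcal F}
\newcommand{\cI}{\mathcal I}
\newcommand{\cR}{\mathcal R}
\newcommand{\cB}{\mathcal B}
\newcommand{\bV}{\overline{\mathcal V}_M}
\newcommand{\eps}{\varepsilon}
\newcommand{\Ent}{\operatorname{Ent}}
\newcommand{\head}[1]{\medskip\noindent{\bf #1.}}

\title{Free energy of a copolymer in a micro-emulsion:\\
a short proof via last-passage percolation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
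\maketitle

\begin{abstract}
We consider a directed random copolymer in a plane tiled by large random blocks of oil and
water. Den Hollander and P\'etr\'elis expressed its quenched free energy per monomer as the
supremum of a ratio, taken over the frequencies with which the different types of columns
of blocks are crossed and over the time spent in each type.

We give a short and self-contained proof of their formula. When each monomer is charged a
price $\lambda$, the ratio turns into a last-passage problem with independent columns. Both
the free energy and the supremum are shown to equal the price at which the last-passage
constant changes sign. The argument needs no truncation of the time spent in a column. It
also dispenses with the strict concavity of the single-interface free energy, which the
earlier proofs assume.

\medskip\noindent
\emph{AMS subject classifications.} 60K37, 82B27, 82B44.
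\end{abstract}

%=====================================================================
\section{Introduction and main result}

Section~\ref{s:model} recalls the model of den Hollander and P\'etr\'elis~\cite{dHP12}, and
Section~\ref{s:result} their variational formula (Theorem~\ref{main}).
Section~\ref{s:disc} explains the new proof and compares it with earlier work. The objects
in the formula are constructed in Section~\ref{s:key}. Section~\ref{s:column} treats one
column of blocks, and Section~\ref{s:main} proves the theorem. Appendices~\ref{a:micro}
and~\ref{a:conc} supply the elementary estimates used along the way. No result of
\cite{dHP12} is used. Apart from textbook facts, the only outside input is the bounded
differences inequality.

\subsection{Model and free energy}\label{s:model}

\noindent{\bf Copolymer.}
A \emph{path} is a self-avoiding path on $\Z^2$ with steps east, north and south. Let
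$\cW_n$ be the set of $n$-step paths starting at $(0,1)$. The $i$-th bond carries a monomer
of type $\omega_i$, where the $\omega_i$ are i.i.d.\ and uniform on $\{A,B\}$.

\head{Micro-emulsion}
The block size $L=L_n\in\N$ satisfies
\begin{equation}\label{speed}
L_n\to\infty,\qquad L_n/n\to0 .
\end{equation}
For $j\in\N_0$ and $k\in\Z$, the block $(jL,(j+1)L]\times(kL,(k+1)L]$ lies in \emph{column}
$j$ and \emph{row} $k$. Its label $\Omega(j,k)$ is $A$ (oil) with probability $p$ and $B$
(water) with probability $1-p$. The labels are independent of each other and of $\omega$. A
bond belongs to the block containing its midpoint and takes the label of that block, except
that a horizontal bond separating an $A$-block from a $B$-block has label $A$. The vertical
axis is counted as part of column $0$.

\head{Path restriction}
Fix $M\in\N$. Let $v_j$ be the row of the last bond of $\pi$ in column $j$, and put
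$v_{-1}=0$. The set $\cW_{n,M}$ consists of the $\pi\in\cW_n$ with $|v_j-v_{j-1}|\le M$ for
every column $j$ that $\pi$ visits.

\head{Hamiltonian and free energy}
Fix $(\alpha,\beta)$ with $\alpha\ge|\beta|$, and put
\[
\xi_i=\beta\,1\{\omega_i=B\}-\alpha\,1\{\omega_i=A\},\qquad
\gamma=\E\,\xi_i=\tfrac{\beta-\alpha}2\in[-\alpha,0].
\]
For a path $\pi$ and a set $\Gamma$ of paths of equal length, define
\begin{equation}\label{defZ}
H(\pi)=\sum_i\xi_i\,1\{\text{bond $i$ of $\pi$ has label }B\},\quad
Z(\Gamma)=\sum_{\pi\in\Gamma}e^{H(\pi)},\quad \cF(\Gamma)=\E_\omega\log Z(\Gamma).
\end{equation}
The quenched free energy per monomer is
\begin{equation}\label{deff}
f(M;\alpha,\beta)=\lim_{n\to\infty}\tfrac1n\log Z(\cW_{n,M}).
\end{equation}

\subsection{Variational formula for the quenched free energy}\label{s:result}

The formula involves the following objects, all defined in Section~\ref{s:key}. The
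\emph{type} $\Theta$ of a column crossing ranges over a compact space $\bV$. A crossing of
type $\Theta$ takes at least $t_\Theta L$ steps, and if it takes $uL$ steps then its free
energy per step is $\psi(\Theta,u)$. The set $\cR_{p,M}$ consists of the probability
measures on $\bV$ that arise as limiting frequencies of types. Finally, $\cB_{\bV}$ is the
set of continuous maps $\Theta\mapsto u_\Theta\in[t_\Theta,\infty]$ that are finite wherever
$t_\Theta$ is finite.

\begin{theorem}\label{main}
Let $\alpha\ge|\beta|$, $M\in\N$ and $p\in(0,1)$, and assume \eqref{speed}. The limit in
\eqref{deff} exists almost surely and in $L^1(\P)$, and equals
\begin{equation}\label{formula}
f^*=\sup_{\rho\in\cR_{p,M}}\ \sup_{u\in\cB_{\bV}}V(\rho,u),\qquad
V(\rho,u)=\frac{\int u_\Theta\,\psi(\Theta,u_\Theta)\,\rho(d\Theta)}
{\int u_\Theta\,\rho(d\Theta)},
\end{equation}
where $V(\rho,u)=-\infty$ if $\int u_\Theta\,\rho(d\Theta)=\infty$.
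\end{theorem}

\subsection{Discussion}\label{s:disc}

\noindent{\bf Idea of the proof.}
A ratio exceeds $\lambda$ exactly when the numerator minus $\lambda$ times the denominator is
positive. We therefore give a crossing of type $\Theta$ the weight
\[
g_\lambda(\Theta)=\sup_{u\ge t_\Theta}\,[\,u\psi(\Theta,u)-\lambda u\,],
\]
and let $\Lambda(\lambda)$ be the largest weight per column that a coarse-grained path can
collect. This is a last-passage constant, and it involves neither $n$, $L_n$ nor $\omega$.
If $\Lambda(\lambda)\le0$, then no way of crossing the columns earns more than $\lambda$ per
monomer. If $\Lambda(\lambda)>0$, then a single infinite coarse-grained path earns at least
$\lambda$ per monomer, and it can be used for every $n$. The same alternative decides whether
$f^*>\lambda$.

\head{Comparison with earlier proofs}
Theorem~\ref{main} is the main result of \cite{dHP12}. The published version \cite{dHP16}
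goes on to remove the restriction $M$ and to study the phase diagram; these questions are not
considered here. Both papers assume that $\mu\mapsto\mu\phi^\cI(\mu)$ is strictly concave,
where $\phi^\cI$ is the single-interface free energy. They also need $L_n\log n/n\to0$, which
is used in Section~4.2 of \cite{dHP12} and is a hypothesis in \cite{dHP16}. We need neither
condition.

Three long parts of the proof in \cite{dHP12} have no counterpart below.
\begin{itemize}
\item The number of steps per column is first capped, and the cap is then removed by path
surgery, once in the partition function and once more in the variational formula. Here the
price $\lambda>0$ rules out slow crossings by itself.
\item The lower and upper limits in \eqref{deff} are matched by transporting optimal
strategies from one block size to another. Here one strategy serves all block sizes.
\item Strict concavity of $u\mapsto u\psi(\Theta,u)$ is derived in order to follow the
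optimal $u$ along a sequence of measures $\rho$. Here $u$ is optimized out at the start.
\end{itemize}

\head{Borrowed ideas}
Cutting a crossing at its visits to the interfaces, and using concentration in $\omega$ to
discard the mesoscopic entropy, are ideas from \cite{dHP12}. A multiplier for $u$ also
appears there, in the description of the optimal $u$ for given $\rho$. Counting paths by
their vertical stretches goes back, for this model, to den Hollander and
Whittington~\cite{dHW06}. Linearizing a ratio is the classical method of fractional
programming, see Dinkelbach~\cite{D67}. Bates~\cite{B24} writes the time constant of
first-passage percolation as a linear optimum over limits of empirical measures, and
Proposition~\ref{lpp}(i) is a simple statement of that kind. Combining concatenation with
concentration is standard for directed polymers~\cite{CSY03}. Lemma~\ref{cycle} is a form of
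the cycle lemma~\cite{DM47}.

\head{Reading of the statement}
Four points in \cite{dHP12} have to be read in the way they are used in the proofs there.
(1)~The ratio defines $V$ when its denominator is finite; the printed ``$=\infty$'' is a
misprint. (2)~The set $\cR_{p,M}$ is a set of limit points, so in \eqref{defR} the closure is
taken before the intersection. The printed order would give the empty set. (3)~The topology
of $\bV$ separates the two values of the coordinate $x$, which the printed distance omits.
(4)~The value $u_\Theta=\infty$ is allowed when $t_\Theta=\infty$, since otherwise
$\cB_{\bV}$ would be empty.

%=====================================================================
\section{Key ingredients of the variational formula}\label{s:key}

Section~\ref{s:micro} introduces the two microscopic free energies
(Proposition~\ref{micro}). Section~\ref{s:types} builds $\psi$ from them and states that
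$\psi$ is the free energy of a column (Proposition~\ref{column}). Section~\ref{s:freq}
defines $\cR_{p,M}$.

We use two properties of $\cF$ throughout, for any labelling of the bonds.
\begin{itemize}
\item[(F1)] Let $\Gamma_1,\dots,\Gamma_r$ be sets of paths, each with a fixed length and
fixed endpoints. If $\Gamma$ consists of concatenations of paths from
$\Gamma_1,\dots,\Gamma_r$, then $\cF(\Gamma)\le\sum_i\cF(\Gamma_i)$. Equality holds if
$\Gamma$ contains all such concatenations. This is because $\omega$ is stationary.
\item[(F2)] If the paths in $\Gamma$ have $a$ steps, then $\cF(\Gamma)\ge\log|\Gamma|+\gamma
a$, by Jensen's inequality. Equality holds if all their bonds have label $B$. If all their
bonds have label $A$, then $\cF(\Gamma)=\log|\Gamma|$.
\end{itemize}
Note also that a concatenation of paths is self-avoiding as soon as each piece after the
first starts with an east step.

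\subsection{Path entropy and free energy along a single interface}\label{s:micro}

Let $W(a,h,l)$ be the set of $a$-step paths from $(0,0)$ to $(h,l)$. For $h\ge1$ it is
non-empty if and only if $a-h-|l|\in2\N_0$. Put
\[
w(a,h,l)=\log|W(a,h,l)|,\qquad z(a,h)=\cF(W(a,h,0)),
\]
where $z$ is computed with label $B$ on the bonds whose midpoint lies strictly below the
horizontal axis, and label $A$ on all other bonds. The next proposition is proved in
Appendix~\ref{a:micro}.

\begin{proposition}\label{micro}
There are non-negative, continuous, concave, $1$-homogeneous functions $K$ on
$\{(a,h,l)\colon h\ge0,\,a\ge h+|l|\}$ and $\Phi$ on $\{(a,h)\colon 0\le h\le a\}$ with the
following properties.
\begin{itemize}
\item[(i)] For every $\eps>0$ there is a $C_\eps$ such that, whenever the path sets are
non-empty,
\[
|w(a,h,l)-K(a,h,l)|\le\eps a+C_\eps,\qquad |z(a,h)-\Phi(a,h)|\le\eps a+C_\eps .
\]
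\item[(ii)] $K$ is even in $l$ and non-increasing in $|l|$, and $K(a,h,0)\le\Phi(a,h)$.
\item[(iii)] $K(a,0,l)=\Phi(a,0)=0$, and $K(u,1,0)\to\infty$ as $u\to\infty$.
\end{itemize}
\end{proposition}

By (i), the entropy per step and the interface free energy per step of \cite{dHP12} are
$\tilde\kappa(u,l)=K(u,1,l)/u$ and $\phi^\cI(\mu)=\Phi(\mu,1)/\mu$. A path can travel in
three \emph{modes}: in oil, in water, or along an interface. Their free energies are
\[
F_A(a,h,l)=K(a,h,l),\qquad F_B(a,h,l)=K(a,h,l)+\gamma a,\qquad F_\cI(a,h,0)=\Phi(a,h).
\]
Each $F_c$ is concave and homogeneous, hence superadditive. Moreover
$F_c(a,h,l)\le\Phi(a,h)$.

\subsection{Free energy in a single column}\label{s:types}

\noindent{\bf Column types.}
Let $\chi\in\{A,B\}^\Z$ list the labels in a column, with row $0$ the row of entrance. We
measure heights in units of $L$. An \emph{interface} is an integer $k$ with
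$\chi(k-1)\ne\chi(k)$. The interfaces cut $\R$ into closed intervals, called \emph{slabs},
each with a label and with length at least $1$. Let $[n_0,n_1]$ be the slab containing
$[0,1]$; its ends may be infinite. A type is a quintuple
\[
\Theta=(\chi,\Delta,b_0,b_1,x)\in\{A,B\}^\Z\times\{-M,\dots,M\}\times[0,1]^2\times\{1,2\}.
\]
It describes a crossing from height $b_0$ to height $\Delta+b_1$. If
$[\Delta,\Delta+1]\not\subset[n_0,n_1]$, then $\Theta$ is of class int and we require $x=1$.
Otherwise $\Theta$ is of class nint, and $x=1$ or $x=2$ according as the crossing avoids the
interfaces or touches one. The class depends only on $\Delta$ and finitely many coordinates
of $\chi$. Hence the set $\bV$ of types is compact in the product topology.

\head{Routes and modes}
If $x=1$, the \emph{route} of $\Theta$ is the segment from $b_0$ to $\Delta+b_1$. If $x=2$,
it is the shorter of the two broken lines from $b_0$ to $\Delta+b_1$ via $n_0$ and via $n_1$.
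Let $l_A$ and $l_B$ be the lengths of the route inside $A$-slabs and $B$-slabs, and put
$l_\cI=0$. Define
\[
t_\Theta=1+l_A+l_B,\qquad
S_\Theta=\begin{cases}
\{A,B,\cI\}&\text{in class int},\\
\{\chi(0)\}&\text{in class nint with }x=1,\\
\{\chi(0),\cI\}&\text{in class nint with }x=2.
\end{cases}
\]
The map $\Theta\mapsto t_\Theta\in[1,\infty]$ is continuous. It is at most $M+2$ when $x=1$,
and it is infinite only when $x=2$ and $\chi$ is constant.

\head{Variational formula for a column}
For $t_\Theta\le u<\infty$, define $\psi(\Theta,u)=\Psi(\Theta,u)/u$, where
\begin{equation}\label{defPsi}
\Psi(\Theta,u)=\max\Big\{\sum_{c\in S_\Theta}F_c(a_c,h_c,l_c)\colon\
h_c\ge0,\ a_c\ge h_c+l_c,\ \sum_{c\in S_\Theta}h_c=1,\ \sum_{c\in S_\Theta}a_c=u\Big\}.
\end{equation}
The three choices of $S_\Theta$ give the three formulas for $\psi$ in
\cite[Section~2.2.2]{dHP12}.

The function $\Psi$ is concave in $u$. Write $u=t_\Theta+s$ and $a_c=h_c+l_c+s\theta_c$. Then
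\eqref{defPsi} is a maximum over two probability vectors $(h_c)$ and $(\theta_c)$, and
$S_\Theta$ is locally constant. Therefore
\begin{equation}\label{cont}
(\Theta,s)\mapsto\Psi(\Theta,t_\Theta+s)\ \text{ is continuous on }\
\{t_\Theta<\infty\}\times[0,\infty).
\end{equation}
Superadditivity of $\Phi$, and its continuity at $(1,0)$, give
\begin{equation}\label{bounds}
-\alpha u\le\Psi(\Theta,u)\le\Phi(u,1),\qquad
\lim_{u\to\infty}\Phi(u,1)/u=\Phi(1,0)=0 .
\end{equation}

\head{Crossings}
Call $(\Theta,u)$ \emph{$L$-admissible} if $Lb_0,Lb_1\in\Z$ and $L(u-t_\Theta)\in2\N_0$. In
that case let $W_L(\Theta,u)$ be the set of $uL$-step paths from $(0,b_0L)$ to
$(L,(\Delta+b_1)L)$, with bonds labelled according to $\chi$. In class nint we keep only the
paths that touch no interface if $x=1$, and only those that touch an interface if $x=2$. Let
$W^\to_L(\Theta,u)$ be the subset of paths whose first step is east.

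Call $\Theta$ \emph{degenerate} if it is of class nint, $x=1$, and $b_0$ or $\Delta+b_1$ is
an interface. A degenerate type has no crossings. For all other types, the next proposition
identifies $\psi$ with the limiting free energy per step in the column. It is proved in
Section~\ref{s:column}.

\begin{proposition}\label{column}
Let $\eps>0$ and $m\in\N$. For $L$ large enough and all $L$-admissible $(\Theta,u)$:
\begin{itemize}
\item[(i)] $\cF(W_L(\Theta,u))\le L\Psi(\Theta,u)+\eps uL$;
\item[(ii)] $\cF(W^\to_L(\Theta,u))\ge L\Psi(\Theta,u)-\eps L$ if $u\le m$ and $\Theta$ is
not degenerate.
\end{itemize}
\end{proposition}

\noindent
It is important that (i) puts no bound on $u$.

\subsection{Mesoscopic percolation frequencies}\label{s:freq}

A \emph{coarse-grained path} is a sequence $(\Delta_j,b_j,x_j)_{j\ge0}$ with
$b_j\in\Q\cap(0,1]$ such that, for all $j$,
\[
\Theta_j=\big(\Omega(j,\Pi_j+\cdot),\Delta_j,b_j,b_{j+1},x_j\big)\in\bV,\qquad
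\text{where }\Pi_j=\sum_{i<j}\Delta_i .
\]
The choice $x_j=1$ is always allowed, and the $b_j$ can be changed freely. Let
$\cR^\Omega_N$ be the countable set of the empirical measures
$\frac1N\sum_{j<N}\delta_{\Theta_j}$ of coarse-grained paths. In the weak topology, put
\begin{equation}\label{defR}
\cR^\Omega=\bigcap_{N'\in\N}\operatorname{closure}\Big(\bigcup_{N\ge N'}\cR^\Omega_N\Big).
\end{equation}

\begin{proposition}\label{determ}
There is a non-random set $\cR_{p,M}$ such that $\cR^\Omega=\cR_{p,M}$ almost surely.
\end{proposition}

\begin{proof}
Let $d$ be the Prokhorov distance. Then $\cR^\Omega$ is the zero set of the $1$-Lipschitz
function $\rho\mapsto\liminf_Nd(\rho,\cR_N^\Omega)$. If the first $k$ columns of $\Omega$ are
changed, then a coarse-grained path remains one after we set $x_j=1$ for $j<k$, and its
empirical measure moves by at most $k/N$. So the function does not change. By Kolmogorov's
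zero-one law it is almost surely non-random on a countable dense set, and hence everywhere.
\end{proof}

%=====================================================================
\section{Proof of Proposition~\ref{column}}\label{s:column}

The upper bound cuts a crossing into legs that each use one mode. The lower bound assembles
a crossing from such legs.

\subsection{Upper bound}

Let $L\ge2$ and $\pi\in W_L(\Theta,u)$. The first leg of $\pi$ runs until the first visit to
an interface, or to the end of $\pi$ if there is no such visit. The second leg runs until the
last visit to that interface before any other interface is visited. The third leg runs until
the next visit to an interface, or to the end of $\pi$, and so on. Legs may be empty.

An even leg starts and ends on one interface and meets no other. We give it mode $\cI$. Up to
reflection, it sees the labels used in the definition of $z$. An odd leg stays in one slab
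and has no bond on an interface. Its mode is the label of that slab. All odd legs except the
first and the last have at least $L$ steps, so there are at most $2u+3\le5u$ legs.

Let $a_i$ be the length of the $i$-th leg and $(h_i,l_i)$ its displacement. The list
$\sigma=(a_i,h_i,l_i)_i$ determines the modes $c_i$ of the non-empty legs. Let
$\Gamma_\sigma$ be the set of crossings with list $\sigma$. By (F1), (F2) and
Proposition~\ref{micro}(i),
\begin{equation}\label{legs}
\cF(\Gamma_\sigma)\le\sum_iF_{c_i}(a_i,h_i,|l_i|)+\eps uL+5uC_\eps .
\end{equation}

We claim that the sum is at most $L\Psi(\Theta,u)$. If $x=2$, reassign to mode $\cI$ every
odd leg whose mode is not $\chi(0)$, and replace its $l_i$ by $0$. This does not decrease the
sum, because $F_c\le\Phi$. Now all modes lie in $S_\Theta$, and
\[
\sum_{i\colon c_i=c}|l_i|\ge Ll_c,\qquad c\in S_\Theta .
\]
For $x=1$ this holds because the vertical projections of the legs cover the route. For $x=2$
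it holds because the projections of the legs in the slab $[n_0,n_1]$ form a broken line from
$b_0$ to $\Delta+b_1$ through $n_0$ or $n_1$. Merge the legs of each mode by superadditivity,
and then lower the third argument to $Ll_c$ by Proposition~\ref{micro}(ii). The result is $L$
times a competitor in \eqref{defPsi}, which proves the claim.

Finally, $\sigma$ is an integer sequence of length at most $15u$ and $\ell^1$-norm at most
$3uL$. Lemma~\ref{union}(ii) gives
$\cF(W_L(\Theta,u))\le\max_\sigma\cF(\Gamma_\sigma)+\delta(L)uL$ with $\delta(L)\to0$.
Together with \eqref{legs} this proves (i), with $2\eps$ in place of $\eps$.

\subsection{Lower bound}

Here $O(\cdot)$ and $o(\cdot)$ refer to $L\to\infty$ and are uniform in $\Theta$ and
$u\le m$.

\head{Step 1: a plan on the block scale}
Take a maximizer $(a_c,h_c)_{c\in S_\Theta}$ in \eqref{defPsi}. Cut the route at the
interfaces into monotone segments, each lying in a slab. If $l_c>0$, share $(a_c,h_c)$ among
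the segments with label $c$ in proportion to their lengths. If $l_c=0$, give $(a_c,h_c)$ to a
new segment of length zero. This segment is inserted at a point of the route that lies in a
$c$-slab or, for $c=\cI$, on an interface. Such a point exists, because the route meets an
interface whenever $|S_\Theta|>1$, and an interface belongs to slabs of both labels.

Split each segment into $4m$ equal parts. We obtain $r=O(1)$ consecutive legs
$(a_i,h_i,l_i)$, with modes $c_i$ and signed $l_i$. By homogeneity,
\begin{equation}\label{plan}
a_i\le\tfrac14,\qquad\sum_iF_{c_i}(a_i,h_i,l_i)=\Psi(\Theta,u).
\end{equation}

\head{Step 2: rounding}
Multiply the plan by $L$ and round down the heights at which consecutive legs meet. The
entrance, the exit and the interfaces are at integer heights and do not move. So each leg
stays in its slab or on its interface, and the new displacements $l_i'$ satisfy
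$\sum_i|l_i'|=L(t_\Theta-1)$.

Next, replace the numbers $Lh_i$ by integers $h_i'\ge2$ with sum $L$. Replace the numbers
$L(a_i-h_i-|l_i|)/2$ by integers $e_i\ge0$ with sum $L(u-t_\Theta)/2$. For large $L$, both
can be done with changes of size $O(1)$. Put $a_i'=h_i'+|l_i'|+2e_i$. Then
\[
\sum_ia_i'=uL,\qquad (a_i',h_i',l_i')=L(a_i,h_i,l_i)+O(1).
\]

\head{Step 3: filling in the legs}
Let $\Gamma_i$ consist of the paths that start where leg $i$ starts, make an east step, and
continue with a translate of a path in $W(a_i'-1,h_i'-1,l_i')$. If $c_i\ne\cI$, we also
require the path to stay in its slab. In class nint with $x=1$, we first shrink the slab by
one lattice unit at each end. It still contains the entrance and the exit, because $\Theta$
is not degenerate.

For large $L$ we have $2a_i'\le L-2$. Hence a leg of mode $\cI$ cannot reach another
interface, and $\cF(\Gamma_i)=z(a_i'-1,h_i'-1)$. For the other legs, Lemma~\ref{cycle} shows
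that confinement to the slab reduces the number of paths by a factor at most $h_i'\le L$. All
bonds in a closed $A$-slab have label $A$. Therefore (F2), Proposition~\ref{micro}(i) and the
uniform continuity of $F_c$ on compact sets give, in all three modes,
\[
\cF(\Gamma_i)\ge LF_{c_i}(a_i,h_i,l_i)-o(L).
\]
Every concatenation of paths from $\Gamma_1,\dots,\Gamma_r$ lies in $W_L^\to(\Theta,u)$. Now
(F1) and \eqref{plan} prove (ii). \qed

%=====================================================================
\section{Proof of Theorem~\ref{main}}\label{s:main}

Section~\ref{s:keyprop} introduces the last-passage problem, states three propositions about
it and deduces the theorem. The propositions are proved in
Sections~\ref{s:lpp}--\ref{s:fe}.

\subsection{Key propositions}\label{s:keyprop}

\noindent{\bf Additional notation.}
For $\lambda>0$ put
\[
g(\Theta)=g_\lambda(\Theta)=\sup_{u\ge t_\Theta}\,[\Psi(\Theta,u)-\lambda u],
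\]
with $g(\Theta)=-\infty$ if $t_\Theta=\infty$. By \eqref{bounds} there is a $C=C(\lambda)$
such that
\begin{equation}\label{coercive}
-(\alpha+\lambda)u\le\Psi(\Theta,u)-\lambda u\le C-\tfrac12\lambda u .
\end{equation}
So the supremum is attained, at a value of $u$ that is locally bounded on
$\{t_\Theta<\infty\}$, and $g(\Theta)\le C-\frac12\lambda t_\Theta$. With \eqref{cont}, it
follows that $g\colon\bV\to[-\infty,\infty)$ is continuous. It also follows from
\eqref{coercive} that there are $D,m\in\N$, depending on $\lambda$, such that
\begin{equation}\label{Dm}
\begin{gathered}
g\le D\ \text{ everywhere},\qquad g(\Theta)\ge-D\ \text{ if }x=1,\\
\text{the supremum is attained at some $u\le m$ if }g(\Theta)\ge-D.
\end{gathered}
\end{equation}
Define the last-passage value and the last-passage constant by
\[
G_N=\sup\sum_{j<N}g(\Theta_j),\qquad \Lambda(\lambda)=\limsup_{N\to\infty}\tfrac1N\,\E\,G_N ,
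\]
where the supremum runs over all coarse-grained paths. Since $x_j$ can always be reset to
$1$, we may restrict it to paths with $g(\Theta_j)\ge-D$ for all $j$. For the same reason,
$G_N$ does not change when $g$ is replaced by $g\vee(-D)$.

\begin{proposition}\label{lpp}
Let $\lambda>0$. The following hold almost surely.
\begin{itemize}
\item[(i)] $\limsup_NG_N/N=\Lambda(\lambda)=\max_{\rho\in\cR_{p,M}}\int g\,d\rho$.
\item[(ii)] If $\Lambda(\lambda)>0$, then there is a coarse-grained path with
$g(\Theta_j)\ge-D$ for all $j$ and $\sum_{j<N}g(\Theta_j)\ge0$ for all large $N$.
\end{itemize}
\end{proposition}

\begin{proposition}\label{ratio}
We have $0<f^*<\infty$. For $\lambda>0$, $f^*>\lambda$ if and only if $\Lambda(\lambda)>0$.
\end{proposition}

\begin{proposition}\label{fe}
Let $\lambda>0$. For almost every $\Omega$:
\begin{itemize}
\item[(i)] if $\Lambda(\lambda)\le0$, then $\limsup_n\frac1n\cF(\cW_{n,M})\le\lambda$;
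\item[(ii)] if $\Lambda(\lambda)>0$, then $\liminf_n\frac1n\cF(\cW_{n,M})\ge\lambda$.
\end{itemize}
\end{proposition}

\begin{proof}[\bf Proof of Theorem~\ref{main} subject to
Propositions~\ref{lpp}--\ref{fe}]
Apply Propositions~\ref{ratio} and~\ref{fe} to all rational $\lambda>0$. This gives
$\frac1n\cF(\cW_{n,M})\to f^*$ for almost every $\Omega$. Changing one $\omega_i$ changes
$\log Z(\cW_{n,M})$ by at most $2\alpha$. By \eqref{mcd} and the Borel--Cantelli lemma,
$\frac1n[\log Z(\cW_{n,M})-\cF(\cW_{n,M})]\to0$ almost surely. Convergence in $L^1(\P)$
follows, because $|\frac1n\log Z(\cW_{n,M})|\le\alpha+\log3$.
\end{proof}

\subsection{Proof of Proposition~\ref{lpp}}\label{s:lpp}

(i) The variable $G_N$ is a function of $N$ independent columns. Changing column $j$ changes
it by at most $2D$, since we can keep any given path and set $x_j=1$. By \eqref{mcd} and the
Borel--Cantelli lemma, $(G_N-\E G_N)/N\to0$ almost surely. This is the first equality.

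Fix an $\Omega$ for which this equality holds and $\cR^\Omega=\cR_{p,M}$. If
$\rho\in\cR^\Omega$, then $\rho$ is a limit of measures $\rho_k\in\cR^\Omega_{N_k}$ with
$N_k\to\infty$. As $g\vee(-D)$ is bounded and continuous,
\[
\int g\,d\rho\le\lim_k\int g\vee(-D)\,d\rho_k\le\limsup_kG_{N_k}/N_k\le\Lambda(\lambda).
\]
Conversely, choose $N_k\to\infty$ and $\rho_k\in\cR^\Omega_{N_k}$ with
$\int g\,d\rho_k\to\Lambda(\lambda)$. By compactness, a subsequence converges to some
$\rho\in\cR^\Omega$. Since $g$ is upper semicontinuous and bounded above,
$\int g\,d\rho\ge\Lambda(\lambda)$.

\medskip\noindent
(ii) Choose $N$ with $\E G_N>2D+1$. We build the path $N$ columns at a time. Suppose that it
has been built in the first $iN$ columns, as a function of those columns. The field
$\Omega(iN+\cdot,\Pi_{iN}+\cdot)$ is independent of those columns and has the law of
$\Omega$. Let $G^{(i)}$ be the value of $G_N$ in this field.

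In a fixed enumeration of the $N$-column paths, take the first one whose weights in this
field are all at least $-D$ and add up to at least $G^{(i)}-1$. Append it to the path built
so far, after changing its first $b$ to the current exit value and its first $x$ to $1$. This
change costs at most $2D$. The $G^{(i)}$ are i.i.d.\ with mean larger than $2D+1$, and all
weights lie in $[-D,D]$. By the strong law of large numbers, the partial sums of the weights
tend to $+\infty$. \qed

\subsection{Proof of Proposition~\ref{ratio}}

Suppose that $\Lambda(\lambda)\le0$. If $\rho\in\cR_{p,M}$ and
$\int u_\Theta\,\rho(d\Theta)<\infty$, then Proposition~\ref{lpp}(i) gives
\[
\int[\Psi(\Theta,u_\Theta)-\lambda u_\Theta]\,\rho(d\Theta)\le\int g\,d\rho\le0 .
\]
Hence $f^*\le\lambda$.

Suppose that $\Lambda(\lambda)>0$, and take $\rho\in\cR_{p,M}$ with $\int g\,d\rho>0$. Since
$g\le C-\frac12\lambda t_\Theta$, the function $t_\Theta$ is $\rho$-integrable. For
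$k\in\N$ and $t_\Theta<\infty$, put
\[
g^{(k)}(\Theta)=\max_{0\le s\le k}\big[\Psi(\Theta,t_\Theta+s)-\lambda(t_\Theta+s)-s^2/k\big].
\]
The bracket is jointly continuous by \eqref{cont}, and the penalty makes it strictly concave
in $s$. So the maximizer $s_k(\Theta)$ is unique, and therefore continuous in $\Theta$. Thus
$u_\Theta=t_\Theta+s_k(\Theta)$, extended by $\infty$ where $t_\Theta=\infty$, belongs to
$\cB_{\bV}$ and is $\rho$-integrable. We have
$-(\alpha+\lambda)t_\Theta\le g^{(k)}(\Theta)\uparrow g(\Theta)$ as $k\to\infty$. By monotone
convergence, for large $k$,
\[
\int[\Psi(\Theta,u_\Theta)-\lambda u_\Theta]\,\rho(d\Theta)\ge\int g^{(k)}d\rho>0 .
\]
Hence $f^*\ge V(\rho,u)>\lambda$.

Finally, $f^*<\infty$ by \eqref{bounds}. To see that $f^*>0$, use the coarse-grained path
with $\Delta_j=0$, $b_j=\frac12$ and $x_j=1$. Spending time $u$ in its $A$-blocks and time
$1$ in its $B$-blocks shows that
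\[
\Lambda(\lambda)\ge p\,[K(u,1,0)-\lambda u]+(1-p)(\gamma-\lambda),\qquad u\ge1 .
\]
By Proposition~\ref{micro}(iii), the right-hand side is positive if we take first $u$ large
and then $\lambda$ small. \qed

\subsection{Proof of Proposition~\ref{fe}}\label{s:fe}

Fix $\eps>0$ and an $\Omega$ for which Proposition~\ref{lpp} holds. Write $L=L_n$ and let $n$
be large.

\head{Upper bound}
Extend $\pi\in\cW_{n,M}$ by at most $L$ east steps, so that it ends on the right edge of its
last column. This changes $H(\pi)$ by at most $\alpha L$. The extended path consists of
$N\le n/L+1$ column crossings. With $\Pi_{j+1}=v_j$, the $j$-th crossing is a translate of a
path in $W_L(\Theta_j,u_j)$ for some $L$-admissible $(\Theta_j,u_j)$, and
$L\sum_ju_j\le n+L$. The $\Theta_j$ are the types of a coarse-grained path, except that some
$b_j$ may vanish. Since $g$ is continuous, we still have $\sum_{j<N}g(\Theta_j)\le G_N$.

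Let $\Gamma_\sigma$ be the set of $\pi$ with a given list
$\sigma=(Lu_j,\Delta_j,Lb_{j+1},x_j)_{j<N}$. By (F1) and Proposition~\ref{column}(i),
\[
\cF(\Gamma_\sigma)\le\alpha L+L\sum_{j<N}[\Psi(\Theta_j,u_j)+\eps u_j]
\le\alpha L+(\lambda+\eps)(n+L)+LG_N .
\]
The list $\sigma$ has length $O(n/L)$ and $\ell^1$-norm $O(n)$, so Lemma~\ref{union}(ii)
yields
\[
\cF(\cW_{n,M})\le(\lambda+\eps)n+L\max_{N\le n/L+1}G_N+o(n).
\]
If $\Lambda(\lambda)\le0$, then $\limsup_NG_N/N\le0$. As $n/L\to\infty$, the middle term is
then at most $o(n)$. This proves (i).

\head{Lower bound}
Let $\Lambda(\lambda)>0$ and take the coarse-grained path of Proposition~\ref{lpp}(ii). By
\eqref{Dm}, $g(\Theta_j)$ is attained at some $u_j=t_{\Theta_j}+s_j\le m$. We move this path
to the lattice. Put $b_0'=1/L$. For $j\ge1$ choose $b_j'\in\{\frac1L,\dots,\frac{L-1}L\}$
within distance $1/L$ of $b_j$. Let $\Theta_j'$ be the resulting types, none of which is
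degenerate. Round $s_j$ down to $s_j'\in\frac2L\N_0$, and put $u_j'=t_{\Theta_j'}+s_j'$. Then
$(\Theta_j',u_j')$ is $L$-admissible and $u_j'\le m+2$. The function in \eqref{cont} is
uniformly continuous on the compact set $\{t_\Theta\le m+2\}\times[0,m]$, so
\[
\Psi(\Theta_j',u_j')-\lambda u_j'\ge g(\Theta_j)-\eps\qquad\text{for all }j\ge1 .
\]
For $j=0$ the same holds with $O(1)$ in place of $\eps$.

Let $N$ be the largest integer with $n'=L\sum_{j<N}u_j'\le n$. Then $n-n'\le(m+2)L$ and
$N\le n/L$, and $N\to\infty$ as $n\to\infty$. For each $j<N$, cross column $j$ by a translate
of a path in $W_L^\to(\Theta_j',u_j')$, and finish with $n-n'$ east steps. No exit height is
a multiple of $L$, so $v_j=\Pi_{j+1}$ for $j<N$, and all these paths lie in $\cW_{n,M}$. By
(F1) and Proposition~\ref{column}(ii),
\[
\cF(\cW_{n,M})\ge\lambda n'+L\sum_{j<N}g(\Theta_j)-2\eps NL-O(L)\ge(\lambda-2\eps)n-O(L).
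\]
Since $L/n\to0$, this proves (ii). \qed

%=====================================================================
\appendix

\section{Properties of path entropies and of the interface free energy}\label{a:micro}

This appendix proves Proposition~\ref{micro}, together with the confinement lemma used in
Section~\ref{s:column}. We identify a path in $W(a,h,l)$ with the list of the signed lengths
of its $h+1$ vertical stretches, some of which may be zero. The path makes
$a_\pm=(a-h\pm l)/2$ steps north and south, respectively. If $h=0$, then there is at most one
path and Proposition~\ref{micro}(i) follows from (iii). So we assume that $h\ge1$ when
counting.

\subsection{Path entropy}

For $y_1,\dots,y_d\ge0$ let $\Ent(y_1,\dots,y_d)=\sum_iy_i\log\frac{y_1+\dots+y_d}{y_i}$.
This function is non-negative, continuous, concave and homogeneous. Define
\begin{equation}\label{defK}
K(a,h,l)=\max_{j,k}\big[\Ent(j,k,h-j-k)+\Ent(j,a_+-j)+\Ent(k,a_--k)\big],
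\end{equation}
where $j\in[0,a_+]$ and $k\in[0,a_-]$ are real and $j+k\le h$.

The function $K$ is non-negative, concave, homogeneous and even in $l$, and hence
non-increasing in $|l|$. It is upper semicontinuous by compactness. It is lower
semicontinuous because, if $(j,k)$ is allowed at some point and $0<\theta<1$, then
$(\theta j,\theta k)$ is allowed at all nearby points. It vanishes when $h=0$ and when $h=a$.
The choice $j=k=\frac12$ shows that $K(u,1,0)\to\infty$.

The number of paths with $j$ upward and $k$ downward stretches is
\[
\frac{(h+1)!}{j!\,k!\,(h+1-j-k)!}\;q(a_+,j)\,q(a_-,k),
\]
where $q(n,j)=\frac jn\binom nj$ counts the compositions of $n\ge1$ into $j$ positive parts,
and $q(0,j)=1\{j=0\}$. This number is non-zero exactly when $1\wedge a_+\le j\le a_+$,
$1\wedge a_-\le k\le a_-$ and $j+k\le h+1$. Each such integer pair is within bounded distance
of a real pair allowed in \eqref{defK}. The converse also holds, because $h+1\ge2$. There are
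$O(a^2)$ integer pairs, and a bounded change of the arguments changes the entropies by
$O(\log(a+2))$. Stirling's formula therefore gives, uniformly,
\begin{equation}\label{stirling}
w(a,h,l)=K(a,h,l)+O(\log(a+2)).
\end{equation}

\subsection{Confinement}

\begin{lemma}\label{cycle}
Let $J$ be a closed interval of length at least $2a$ that contains $0$ and $l$. At least a
fraction $1/(h+1)$ of the paths in $W(a,h,l)$ have all their heights in $J$.
\end{lemma}

\begin{proof}
By symmetry, assume that $l\ge0$. Then $J$ contains $[0,a]$ or $[l-a,l]$. Permute the
stretches of a path cyclically, so that the list starts just after a minimum of its partial
sums. The new path has heights at least $0$, so it stays in $[0,a]$. Starting just after a
maximum instead gives heights at most $l$, so that the path stays in $[l-a,l]$. Either map is
at most $(h+1)$-to-one.
\end{proof}

\subsection{Free energy along a single interface}

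Paths that stay in the upper half-plane have zero energy, and every path has
$\E_\omega H(\pi)\le0$. Apply Lemma~\ref{cycle} with $J=[0,\infty)$, and
Lemma~\ref{union}(i) to the partition into single paths. With $w=w(a,h,0)$, this gives
\begin{equation}\label{sandwich}
0\vee\big(w-\log(h+1)\big)\le z(a,h)\le w+\alpha\sqrt{2aw}.
\end{equation}

Put $Y(h,v)=z(h-1+2v,h-1)$ on the semigroup $\mathbb S=\{2,3,\dots\}\times\N_0$. Joining two
paths by an east step along the interface shows that $Y$ is superadditive. For
$y\in(0,\infty)^2$ define
\[
\widehat Y(y)=\sup\{\theta\,Y(y')\colon y'\in\mathbb S,\ \theta\ge0,\ \theta y'\le y\},
\]
with the inequality read coordinatewise. This is finite by \eqref{sandwich}. We claim that
\begin{equation}\label{fekete}
Y(y_k)/T_k\to\widehat Y(y)\qquad\text{whenever }y_k\in\mathbb S,\ T_k\to\infty,\
y_k/T_k\to y .
\end{equation}
If $\theta y'<y$ in both coordinates, then $y_k-\lfloor\theta T_k\rfloor y'\in\mathbb S$ for
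large $k$. Since $Y\ge0$, superadditivity gives $\liminf_kY(y_k)/T_k\ge\theta Y(y')$.
Conversely, if $0<\theta<1$, then $\theta y_k/T_k\le y$ for large $k$, so that
$\theta Y(y_k)/T_k\le\widehat Y(y)$. This proves \eqref{fekete}.

For $0<h<a$ put $\Phi(a,h)=\widehat Y(h,\frac{a-h}2)$. By \eqref{fekete}, $\Phi$ is
homogeneous and superadditive, hence concave and continuous. By \eqref{stirling} and
\eqref{sandwich},
\[
K(a,h,0)\le\Phi(a,h)\le K(a,h,0)+\alpha\sqrt{2aK(a,h,0)} .
\]
So $\Phi$ extends continuously, with value $0$, to $h=0$ and to $h=a$.

Now let $a_k\to\infty$ and $h_k/a_k\to\eta\in[0,1]$. Then $z(a_k,h_k)/a_k\to\Phi(1,\eta)$.
This follows from \eqref{fekete} if $0<\eta<1$, and from \eqref{stirling} and
\eqref{sandwich} otherwise. Since $[0,1]$ is compact, $z(a,h)=\Phi(a,h)+o(a)$ uniformly in
$h$. This completes the proof of Proposition~\ref{micro}. \qed

\section{Concentration of measure}\label{a:conc}

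We use the bounded differences inequality (McDiarmid~\cite{McD89}) in the following form. Let
$X$ be a function of $n$ independent random elements that changes by at most $c$ when one of
them is changed. Then, for $t,r>0$,
\begin{equation}\label{mcd}
\E\,e^{t(X-\E X)}\le e^{t^2nc^2/8},\qquad \P(|X-\E X|>r)\le2e^{-2r^2/(nc^2)} .
\end{equation}

\begin{lemma}\label{union}
Let $\Gamma=\bigcup_{\sigma\in\Sigma}\Gamma_\sigma$ be a partition of a finite set of
$n$-step paths, and let the bonds be labelled in any way.
\begin{itemize}
\item[(i)] $\cF(\Gamma)\le\max_\sigma\cF(\Gamma_\sigma)+\log|\Sigma|
+\alpha\sqrt{2n\log|\Sigma|}$.
\item[(ii)] Suppose that $\Sigma$ consists of integer sequences of length at most $Cn/L$ and
$\ell^1$-norm at most $Cn$. Then $\cF(\Gamma)\le\max_\sigma\cF(\Gamma_\sigma)+\delta(L)n$,
where $\delta(L)$ depends only on $L$, $C$ and $\alpha$, and tends to $0$ as $L\to\infty$.
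\end{itemize}
\end{lemma}

\begin{proof}
(i) Put $X_\sigma=\log Z(\Gamma_\sigma)-\cF(\Gamma_\sigma)$. Then
$\log Z(\Gamma)\le\max_\sigma\cF(\Gamma_\sigma)+\log|\Sigma|+\max_\sigma X_\sigma$. By
Jensen's inequality and \eqref{mcd} with $c=2\alpha$,
\[
\E_\omega\max_\sigma X_\sigma\le\frac1t\log\sum_\sigma\E_\omega e^{tX_\sigma}
\le\frac{\log|\Sigma|}t+\frac{tn\alpha^2}2 .
\]
Optimize over $t>0$.

(ii) For every $\eta>0$,
\[
|\Sigma|\le e^{\eta Cn}\sum_{\sigma\in\Sigma}e^{-\eta\|\sigma\|_1}
\le e^{\eta Cn}\Big(1+\sum_{k\in\Z}e^{-\eta|k|}\Big)^{Cn/L}.
\]
Hence $\frac1n\log|\Sigma|\to0$ as $L\to\infty$, uniformly in $n$, and (i) applies.
\end{proof}

%=====================================================================
\end{document}
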